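\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\eps}{\varepsilon}
\newcommand{\LAS}{\textsc{Las}}
\newcommand{\K}{\mathcal{K}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]

\title{Lasserre Integrality Gaps from One Inequality on the Cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Lasserre hierarchy performs poorly on some very easy covering problems. Mastrolilli proved that for min-knapsack the integrality gap is unbounded at level $n-1$. He also proved that for scheduling $N$ jobs with due dates it is unbounded at level $\Omega(\sqrt N)$, even if the objective is imposed as a constraint. His proofs, and the later ones, partially diagonalize the moment matrices and then estimate what remains.

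We derive both results from one inequality: a polynomial of degree less than $d$ satisfies $p(0)^2\le(2^d-1)\sum_{u\ne0}p(u)^2$ on $\{0,1\}^d$. For min-knapsack, this inequality and its equality case determine the gap up to an additive $1$. For scheduling, we apply it to cubes embedded in a single layer of the hypercube. No congruence transformation, eigenvalue estimate or recursive bound is needed.
\end{abstract}

\section{Introduction}

The Lasserre hierarchy~\cite{Las,Lau} attaches to a $0/1$ program a sequence of semidefinite relaxations, indexed by a level $t$. With $n$ variables, level $n$ is exact. Lower bounds on the \emph{integrality gap}, the ratio of the integral optimum to the relaxed one, show where the lower levels fail.

Knapsack constraints are a standard test. Grigoriev~\cite{Gri} proved a linear degree bound for refuting a knapsack equation. Cheung~\cite{Che} found a min-knapsack instance with gap $1+1/n$ at level $n-1$. In the other direction, Karlin, Mathieu and Nguyen~\cite{KMN} showed that a constant number of levels approximates max-knapsack arbitrarily well. Their results extend to min-knapsack once the objective is written as a constraint.

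\paragraph{Two Covering Problems.}
Mastrolilli~\cite{Mas} proved two strong negative results. The first concerns a min-knapsack instance with a parameter $P$: at level $n-1$ the gap is large when $P$ is exponentially large, and close to $1$ when $P$ is small \cite[Theorem~5.1]{Mas}. The second concerns tardy jobs on one machine: with $N$ jobs and the objective written as a constraint, the gap is at least $k$ at level $\sqrt N/k-1$ \cite[Section~7]{Mas}. The number of tardy jobs can be minimized in polynomial time~\cite{Moo}.

\paragraph{Earlier Proofs.}
In \cite{Mas} each moment matrix is first made congruent to a diagonal matrix plus matrices of rank one. The knapsack theorem then follows by pivoting, Gershgorin's theorem and a trace computation. The scheduling theorem follows by an induction that bounds the coordinates of a hypothetical violating vector.

Kurpisz, Lepp\"anen and Mastrolilli returned to both results. In~\cite{KLM1} they analyze the characteristic polynomial of a rank one perturbation and obtain an exact criterion for feasibility at level $n-1$. They deduce that the knapsack gap is $k\ge2$ when $P=\Theta(k)4^n$. In~\cite{KLM2} they give a second scheduling proof, by inverting a translated zeta matrix and applying Weyl's inequality. That proof reaches about half the level, and for the full level they use the induction again.

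More recent papers~\cite{Kur,KPW,KSZ} use approximation theory to estimate the level at which min-knapsack is solved exactly. Like them, we work with polynomials in place of matrices. Their bounds are asymptotic in the level and do not give the gap at level $n-1$.

\subsection{Our Results}

We reprove both results on the original instances and at the original levels.
\begin{enumerate}
\item (Min-Knapsack) With $m=2^n-1$, the gap at level $n-1$ lies between $P/m^2$ and $1+P/m^2$ (Theorem~\ref{th:knap}). This contains both parts of \cite[Theorem~5.1]{Mas}.
\item (Tardy Jobs) With $n^2$ jobs, the gap at level $t<n$ is at least $n/(t+1)$ once the parameter $P$ of the instance is at least $(2n^2)^{t+1}$ (Theorem~\ref{th:sched}). The proofs of this statement in \cite{Mas,KLM2} take $P=n^{O(t^2)}$.
\end{enumerate}

\paragraph{The Method.}
The only tool is Lemma~\ref{lem:cube}, which is the Cauchy--Schwarz inequality applied to an alternating sum. The main new step is the choice of solution for the scheduling problem. The earlier proofs spread it over all sets of \emph{at most} $T$ jobs, and we use only the sets of \emph{exactly} $T$ jobs. A set that misses a block of jobs is then a vertex of a $T$-dimensional cube of such sets, all of whose other vertices meet that block. On this cube the knapsack inequality applies unchanged, and the induction disappears.

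\paragraph{Credit.}
The instances are from \cite{Mas}, and so are the weights in Section~\ref{sec:lower}, up to scaling. Lemma~\ref{lem:cube}(a) is equivalent to a special case of the criterion in~\cite{KLM1}. The upper bound $1+P/m^2$ also appears there in essence, for gaps at least $2$ and for the instance without its free item. Cubes generated by disjoint swaps are classical in design theory~\cite{GJ} and in the analysis of functions on a layer of the hypercube~\cite{Fil,KK}. I do not know of an earlier use of them for these gaps.

\paragraph{Reading Guide.}
Sections~\ref{sec:def}--\ref{sec:sched} contain complete proofs of both theorems and use no outside result. The examples and the appendix can be skipped.

\section{The Lasserre Hierarchy: Matrices and Polynomials}\label{sec:def}

Let $\K$ be the set of $x\in[0,1]^n$ that satisfy some affine constraints $g_\ell(x)\ge0$. For a vector $y=(y_I)_{I\subseteq[n]}$, put $M_t(y)=(y_{I\cup J})_{|I|,|J|\le t}$. For $g=c_0+\sum_ic_ix_i$, put $(g*y)_I=c_0y_I+\sum_ic_iy_{I\cup\{i\}}$. We number the levels as in~\cite{Mas}.

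\begin{definition}
A vector $y$ belongs to $\LAS_t(\K)$ if $y_\emptyset=1$, $M_{t+1}(y)\succeq0$, and $M_t(g_\ell*y)\succeq0$ for every $\ell$.
\end{definition}

We use the usual functional form of this definition (see, e.g., \cite{BBH}). The monomials $x_I=\prod_{i\in I}x_i$ are a basis of the real functions on $\{0,1\}^n$. So $y$ is the same thing as a linear functional $L$ on these functions, with $L(x_I)=y_I$. If $p=\sum_{|I|\le t}v_Ix_I$, then $v^\top M_t(y)v=L(p^2)$ and $v^\top M_t(g*y)v=L(gp^2)$. Hence $y\in\LAS_t(\K)$ if and only if
\begin{align}
L(1)=1\quad\text{and}\quad L(p^2)&\ge0&&\text{whenever }\deg p\le t+1,\label{eq:var}\\
L(g_\ell\,p^2)&\ge0&&\text{for all $\ell$, whenever }\deg p\le t.\label{eq:con}
\end{align}
If $L$ is the expectation under a probability distribution on $\{0,1\}^n$, then \eqref{eq:var} holds automatically. We write $|x|$ for the sum of the coordinates of $x$.

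\section{An Inequality on the Cube}

\begin{example}
An affine function of two variables satisfies $p(00)=p(10)+p(01)-p(11)$. Therefore $p(00)^2\le3\,\bigl(p(10)^2+p(01)^2+p(11)^2\bigr)$. A small negative weight at one corner of the square is thus outweighed by positive weights at the other three.
\end{example}

\begin{lemma}\label{lem:cube}
Let $d\ge1$ and $m=2^d-1$.
\begin{enumerate}[(a)]
\item Every polynomial $p$ in $d$ variables of degree less than $d$ satisfies
\[
p(0)^2\le m\sum_{u\in\{0,1\}^d\setminus\{0\}}p(u)^2 .
\]
\item There is a polynomial $q$ of degree less than $d$ with $q(0)^2=m^2$ and $q(u)^2=1$ at all other $u\in\{0,1\}^d$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Each monomial of $p$ omits some variable, so $\sum_u(-1)^{|u|}p(u)=0$. Thus $p(0)$ is a signed sum of the other $m$ values, and Cauchy--Schwarz gives the claim.

(b) Take $q(u)=\prod_i(1-2u_i)-2^d\prod_i(1-u_i)$. The terms of degree $d$ cancel. Moreover $q(0)=-m$, and $q(u)=(-1)^{|u|}$ for $u\ne0$.
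\end{proof}

\section{The Integrality Gap for \textsc{Min-Knapsack}}\label{sec:knap}

The instance of \cite{Mas} has $n$ items of unit cost, with variables $u=(u_1,\dots,u_n)$, and one free item, with variable $z$. For a parameter $P\ge1$, it is
\[
(GapLP)\qquad\min\bigl\{\,|u| \;:\; g(u,z):=|u|+z-1-1/P\ge0,\ \ (u,z)\in[0,1]^{n+1}\bigr\}.
\]
The integral optimum is $1$. The gap at a given level is therefore the reciprocal of the least value of $L(|u|)$ over feasible $L$.

\begin{theorem}\label{th:knap}
Let $n\ge1$, $P\ge1$ and $m=2^n-1$. The integrality gap $\gamma$ of $\LAS_{n-1}(GapLP)$ satisfies
\[
\frac{P}{m^2}\;\le\;\gamma\;\le\;1+\frac{P}{m^2}.
\]
In particular:
\begin{enumerate}[(a)]
\item if $k\ge1$ and $P=k\cdot2^{2n+1}$, then $\gamma\ge k$;
\item if $\eps\in(0,1)$ and $P\le(2^n-2)\eps$, then $\gamma\le1+\eps<\frac1{1-\eps}$.
\end{enumerate}
\end{theorem}

Parts (a) and (b) follow from the two bounds because $2^n-2\le m^2\le2^{2n+1}$.

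\subsection{Proof of the Lower Bound}\label{sec:lower}

Since $\gamma\ge1$, we may assume $P>1$. Set $z=1$, so that $Pg=P|u|-1$. Give $u=0$ weight $1$, and give each $u\ne0$ weight $m/(P|u|-1)$. Let $W\ge1$ be the total weight, and let $L$ be the expectation under the normalized weights. For every polynomial $p$,
\begin{equation}\label{eq:knap}
P\,L(gp^2)=\frac1W\Bigl(m\sum_{u\ne0}p(u,1)^2-p(0,1)^2\Bigr).
\end{equation}
If $\deg p\le n-1$, this is nonnegative by Lemma~\ref{lem:cube}(a), so $L$ is feasible. Taking $p=1$ in \eqref{eq:knap} gives $P\,L(|u|)-1\le m^2-1$. Hence $L(|u|)\le m^2/P$.\qed

\subsection{Proof of the Upper Bound}

Let $L$ be feasible at level $n-1$, and let $q(u)$ be given by Lemma~\ref{lem:cube}(b) with $d=n$. On $\{0,1\}^{n+1}$ we have
\begin{equation}\label{eq:cert}
P\,gq^2+P\bigl((1-z)q\bigr)^2\;=\;(P|u|-1)\,q^2\;\le\;(P+m^2)|u|-m^2 .
\end{equation}
Indeed, at $u=0$ both sides of the inequality equal $-m^2$. At $u\ne0$ it reads $-1\le m^2(|u|-1)$.

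By \eqref{eq:con} and \eqref{eq:var}, $L$ is nonnegative on each of the two terms on the left. The slack in the inequality is a nonnegative function of $u\in\{0,1\}^n$ alone. Its square root is therefore a polynomial of degree at most $n$, and $L$ is nonnegative on the slack by \eqref{eq:var}. Applying $L$ to \eqref{eq:cert} now gives $L(|u|)\ge m^2/(P+m^2)$.\qed

\section{The Integrality Gap for Tardy Jobs}\label{sec:sched}

\paragraph{The Instance and its LP.}
There are $N=n^2$ jobs of unit cost, in $n$ blocks of $n$ jobs each. Put $D_\ell=1+P+\dots+P^{\ell-1}$. A job in block $\ell$ has length $P^\ell$ and due date $n(P+\dots+P^\ell)-D_\ell$. The variable $x_{ij}\in[0,1]$ indicates that job $j$ of block $i$ is tardy. With the objective bounded by $T$, the relaxation of \cite{Mas} is
\begin{align}
LP(T)\qquad\qquad T-|x|&\ge0,\label{eq:card}\\
g_\ell(x):=\sum_{i=1}^{\ell}P^i\sum_{j=1}^nx_{ij}-D_\ell&\ge0\qquad(\ell=1,\dots,n).\label{eq:cover}
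\end{align}
The gap at level $t$ is the least $T$ for which $LP(T)$ has an integral point, divided by the least $T$ for which $\LAS_t(LP(T))$ is nonempty.

\begin{theorem}\label{th:sched}
Let $n\ge2$, $0\le t<n$ and $P\ge(2n^2)^{t+1}$. Then $\LAS_t(LP(t+1))$ is nonempty, while the integral optimum is $n$. In particular, if $k\ge1$ and $n/k$ is an integer, the gap at level $t=\sqrt N/k-1$ is at least $k$.
\end{theorem}

The idea is visible in the small instance treated in \cite[Example~6.1 and Appendix~B]{Mas} with $\eps=1/16$.

\begin{example}
Take six variables, the constraint $|x|\le2$, and the covering constraints $x_1+x_2\ge\eps$, $x_3+x_4\ge\eps$, $x_5+x_6\ge\eps$. There is no integral solution for $\eps>0$. Choose a pair $\{a,b\}$ of the six items uniformly at random, and write $p_{ab}$ for the value of an affine function $p$ at its indicator vector.

The first covering constraint has value $-\eps$ on the six pairs inside $\{3,4,5,6\}$. For such a pair, with $a<b$, we have $p_{ab}=p_{1b}+p_{a2}-p_{12}$, and so $p_{ab}^2\le3(p_{1b}^2+p_{a2}^2+p_{12}^2)$. In the sum of these six bounds, $p_{12}^2$ has coefficient $18$ and every other square has coefficient at most $9$. The constraint has value $2-\eps$ on $\{1,2\}$ and $1-\eps$ on the other pairs meeting $\{1,2\}$. So \eqref{eq:con} holds if $18\eps\le2-\eps$ and $9\eps\le1-\eps$. By symmetry, level $1$ is feasible whenever $\eps\le1/10$.
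\end{example}

\subsection{Proof of Theorem~\ref{th:sched}}

\paragraph{The Solution.}
Put $d=t+1\le n$. Let $\Omega$ be the set of $x\in\{0,1\}^N$ with exactly $d$ ones, and let $L$ be the average over $\Omega$. Then \eqref{eq:var} holds. Condition \eqref{eq:con} holds for the constraint \eqref{eq:card}, because $d-|x|$ vanishes on $\Omega$.

\paragraph{The Covering Constraints.}
Fix $\ell$ and a polynomial $p$ of degree at most $t$. Let $A$ be the set of points of $\Omega$ that have a one in block $\ell$, and let $B=\Omega\setminus A$. Since $P^\ell=(P-1)D_\ell+1$,
\begin{equation}\label{eq:signs}
g_\ell\ge(P-2)D_\ell\ \text{ on }A,\qquad g_\ell\ge-D_\ell\ \text{ on }B.
\end{equation}

Take $x\in B$, with its ones at the jobs $a_1,\dots,a_d$. Pick distinct jobs $b_1,\dots,b_d$ in block $\ell$. Writing $e_a$ for the unit vector of job $a$, define
\[
\phi(u)=x+\sum_{r=1}^du_r\,(e_{b_r}-e_{a_r}),\qquad u\in\{0,1\}^d .
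\]
In words, $\phi(u)$ swaps $a_r$ for $b_r$ whenever $u_r=1$. We have $\phi(0)=x$, and the other $2^d-1$ values of $\phi$ are distinct points of $A$. As $\phi$ is affine, $p\circ\phi$ has degree less than $d$. Lemma~\ref{lem:cube}(a) therefore gives
\[
p(x)^2\le(2^d-1)\sum_{x'\in A}p(x')^2 .
\]
Sum this over the at most $N^d$ points $x\in B$ and use \eqref{eq:signs}:
\[
\sum_{x\in\Omega}g_\ell(x)\,p(x)^2\;\ge\;D_\ell\,\bigl(P-2-(2^d-1)N^d\bigr)\sum_{x'\in A}p(x')^2 .
\]
The right side is nonnegative, since $P\ge2^dN^d$ and $N^d\ge2$. This proves \eqref{eq:con}, so $L$ is feasible.

\paragraph{The Integral Optimum.}
One tardy job in each block satisfies \eqref{eq:cover}. Conversely, let $x$ be an integral point satisfying \eqref{eq:cover}, and put $s_\ell=\sum_{i\le\ell}\sum_jx_{ij}-\ell$. Summation by parts gives
\[
0\le g_\ell(x)=(s_\ell+1)P^\ell-1-\sum_{i<\ell}s_i\,(P^{i+1}-P^i).
\]
So there is no first index $\ell$ with $s_\ell\le-1$. Hence $s_n\ge0$, that is, $|x|\ge n$.\qed

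\begin{remark}
The feasibility proof used nothing about $g_\ell$ beyond \eqref{eq:signs}. It therefore also applies to the \textsc{Min-Multiple-Knapsack} constraints $\sum_jx_{\ell j}\ge1/P$, with $1/P$ in place of $D_\ell$, and gives the same gap.
\end{remark}

\appendix
\section{Two Complements}

For completeness we prove two further statements of \cite{Mas}. Neither is used above, and the arguments are the known ones written in terms of polynomials. We identify a set with its indicator vector.

\paragraph{The Level in Theorem~\ref{th:sched} is Sharp.}
We show that $\LAS_T(LP(T))$ is empty for every integer $0\le T<n$ (compare \cite{KMN,KLM2}). Suppose $L$ is feasible. For $|I|=T$,
\[
0\le L\bigl((T-|x|)\,x_I^2\bigr)=-\sum_{a\notin I}y_{I\cup\{a\}} .
\]
Each $y_{I\cup\{a\}}$ is a diagonal entry of $M_{T+1}(y)\succeq0$. So these entries vanish, and so do their rows. Thus $y_K=0$ for $T<|K|\le2T+2$. Higher moments occur in no condition, and we may set them to zero too.

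Write $L(f)=\sum_S\mu(S)f(S)$, where $\mu(S)=L(\delta_S)$ and $\delta_S=x_S\prod_{a\notin S}(1-x_a)$. Then $\mu(S)=0$ for $|S|>T$. For $|S|\le T$, let $p_S$ be the part of $\delta_S$ of degree at most $T$. It agrees with $\delta_S$ on all sets of size at most $T$, so $\mu(S)g_\ell(S)=L(g_\ell\,p_S^2)\ge0$ for every $\ell$. Since $L(1)=1$, some $S$ has $\mu(S)>0$. This $S$ satisfies \eqref{eq:cover} with fewer than $n$ tardy jobs, a contradiction.

\paragraph{The Almost Diagonal Form.}
Given $w=(w_I)_{I\subseteq[n]}$, define $\omega$ by $w_I=\sum_{J\supseteq I}\omega_J$. Then $M_t(w)$ represents the quadratic form $\sum_J\omega_J\,p(J)^2$ on multilinear polynomials of degree at most $t$. The coefficient of $x_K$ in $p$ is $\sum_{I\subseteq K}(-1)^{|K\setminus I|}p(I)$, so the values $p(I)$ with $|I|\le t$ are coordinates on this space. For $|J|>t$, adding the coefficients over $K\subseteq J$ with $|K|\le t$ gives
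\[
p(J)=\sum_{I\subseteq J,\ |I|\le t}p(I)\sum_{r=0}^{t-|I|}(-1)^r\binom{|J|-|I|}{r}
=\sum_{I\subseteq J,\ |I|\le t}(-1)^{t-|I|}\binom{|J|-|I|-1}{t-|I|}\,p(I).
\]
In these coordinates, the sets with $|J|\le t$ contribute a diagonal matrix and each larger set contributes a multiple of a rank one matrix. This is \cite[Lemma~4.1]{Mas}.

\end{document}
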